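\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\bf Modulational stability of periodic waves of arbitrary amplitude\\ in the fractional Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fractional Korteweg--de Vries equation with dispersion of order $\alpha\in(1,2)$ lies between the integrable Benjamin--Ono and KdV equations. Modulational stability of its periodic waves has been known for small amplitudes. We prove it for every $\alpha\in(1,2)$ and for periodic ground states of every amplitude: the Whitham modulation equations are strictly hyperbolic, and the Bloch spectrum is purely imaginary for all small Floquet exponents. The proof rests on a Riccati identity for the Fourier coefficients of the wave, which yields a maximum principle for a rank-one modification of the linearized operator.
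\end{abstract}

\section{Introduction}

This paper concerns slow modulations of periodic solutions to the stationary equation
\begin{equation}\label{stat}
D^\alpha\psi+c\psi=\psi^2+b,
\end{equation}
where $c,b\in\mathbb R$ and $D^\alpha$ is the Fourier multiplier with symbol $|k|^\alpha$. These solutions give traveling waves $u=\psi(x-ct)$ of the fractional Korteweg--de Vries (KdV) equation
\begin{equation}\label{fkdv}
u_t+2uu_x-(D^\alpha u)_x=0.
\end{equation}
The period is scaled to $2\pi$, and $\mathbb T:=\mathbb R/2\pi\Z$. The Galilean shift $(\psi,c)\mapsto(\psi+h,c+2h)$ brings every nonconstant wave to $b=0$ and $c>0$, so that one parameter remains. We work with the following waves.

\begin{definition}\label{def-gs}
A ground state with speed $c>1$ is a solution of \eqref{stat} with $b=0$ which is a positive multiple of a minimizer of
\begin{equation}\label{min}
\inf_{u\in H^{\alpha/2}(\mathbb T)}\Big\{\int_{\mathbb T}\big[(D^{\alpha/2}u)^2+cu^2\big]dx:\ \int_{\mathbb T}u^3dx=1\Big\}.
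\end{equation}
\end{definition}

Small waves bifurcate from the constant solution at $c=1$, and $c\to\infty$ is the solitary wave limit. Linearization of \eqref{fkdv} gives $v_t=\partial_x\cL v$, where
\[
\cL:=D^\alpha+c-2\psi
\]
is invariant under the Galilean shift. The spectrum of $\partial_x\cL$ in $L^2(\mathbb R)$ is the union over the Floquet exponents $\xi\in[-\frac12,\frac12)$ of the spectra of $(\partial_x+i\xi)\cL_\xi$ in $L^2(\mathbb T)$, where $\cL_\xi:=e^{-i\xi x}\cL e^{i\xi x}$; see \cite{J}.

\begin{definition}\label{def-ms}
The wave is called modulationally stable if there is $\xi_0>0$ such that the entire spectrum of $(\partial_x+i\xi)\cL_\xi$ in $L^2(\mathbb T)$ lies on $i\mathbb R$ whenever $|\xi|<\xi_0$.
\end{definition}

The formal counterpart of this property is hyperbolicity of Whitham's modulation equations \cite{W}. For \eqref{fkdv} they read \cite{BHIS}
\begin{equation}\label{whitham}
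k_t+(kc)_x=0,\qquad \overline u_t+(\overline{u^2})_x=0,\qquad
\big(\tfrac12\overline{u^2}\big)_t+\big(\tfrac23\overline{u^3}-\tfrac{\alpha+1}2\,\overline{uD^\alpha u}\big)_x=0,
\end{equation}
where $k$ is the wave number and bars denote averages over the periodic wave.

Both questions are answered in the two integrable cases. For $\alpha=2$, system \eqref{whitham} is strictly hyperbolic \cite{Lev} and all cnoidal waves are spectrally stable \cite{BD}. For $\alpha=1$, the modulation equations were found in \cite{DK}, and modulational stability is shown in \cite{BHJ}.

For other exponents, Johnson \cite{J} proved that waves of sufficiently small amplitude are spectrally stable in $L^2(\mathbb R)$ if $\alpha>1$ and modulationally unstable if $\alpha\in(\frac12,1)$. He pointed out that his method gives no information at large amplitude. The small-amplitude theory has since been extended and refined in \cite{HJ1,MR,KD}. At finite amplitude, Bronski and Hur \cite{BH} derived an instability index in terms of conserved quantities and their derivatives, and examined it numerically. The link between hyperbolicity and the spectrum was justified for nonlocal equations in \cite{CMP}. These criteria involve derivatives along a family of waves which is not explicit, and to our knowledge their sign has not been determined for all amplitudes at any $\alpha\in(1,2)$. The variational results \cite{HJ2,HS,NLP} allow large waves but concern only $\xi=0$.

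Our main result settles the modulational stability problem for ground states on the whole interval between the integrable cases.

\begin{theorem}\label{main}
Fix $\alpha\in(1,2)$. Ground states exist for every $c>1$, and every ground state $\psi$ has the following properties.
\begin{itemize}
\item[(i)] It belongs to a smooth three-parameter family of periodic waves, and system \eqref{whitham} is strictly hyperbolic at $\psi$. One characteristic speed is larger than $c$ and two are smaller than $c$.
\item[(ii)] It is modulationally stable.
\end{itemize}
\end{theorem}

\begin{remark}
By the instability result in \cite{J}, the threshold $\alpha=1$ cannot be lowered. The proof applies to every smooth even solution of \eqref{stat} with $b=0$ whose Fourier coefficients are positive and for which $\cL$ has exactly one negative eigenvalue in $L^2(\mathbb T)$. Uniqueness of the wave is not needed.
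\end{remark}

\begin{remark}
The number $\xi_0$ depends on the wave. We make no claim about Floquet exponents with $|\xi|\ge\xi_0$; see Section 6.
\end{remark}

Positivity in Fourier space was introduced into the study of $\cL$ by Albert \cite{Al} and adapted to periodic waves in \cite{AN}; see \cite{AL} for recent work. That theory relies on total positivity properties, such as log-concavity of the Fourier transform of the profile. We derive a weaker sign property from the equation itself and make it quantitative.

Section 2 establishes this sign property. Section 3 turns it into estimates which hold for all amplitudes. Theorem \ref{main} is proved in Section 4. Two explicit limits are given in Section 5, and Section 6 states what remains open. Elementary inequalities are collected in Appendix A.

\section{Periodic ground states}

In this section we describe $\cL$ in Fourier space. Throughout the proofs, $\alpha\in(1,2)$ and
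\begin{gather*}
\eps:=\alpha-1,\quad \eta:=2-\alpha,\quad m_n:=|n|^\alpha,\quad d_n:=m_{n+1}-m_n,\quad M:={\rm diag}(m_n),\\
\Delta(n,j):=m_{n+j}-m_n-m_j,\quad \beta_*:=2^\alpha-2=\Delta(1,1).
\end{gather*}

\begin{proposition}\label{prop-gs}
A ground state exists for every $c>1$. Every ground state is smooth, $\cL$ has exactly one negative eigenvalue in $L^2(\mathbb T)$, and after a translation $\psi=\sum_{n\in\Z}a_ne^{inx}$ with $a_{-n}=a_n>0$.
\end{proposition}

\begin{proof}
A minimizer of \eqref{min} exists because $H^{\alpha/2}(\mathbb T)$ embeds compactly in $L^3(\mathbb T)$. A positive multiple $\psi$ of it solves \eqref{stat} with $b=0$. It is smooth by bootstrapping, since $H^{\alpha/2}(\mathbb T)$ is an algebra. Minimality gives $\cL\ge0$ on $\{\psi^2\}^\perp$, while $\cL\psi=-\psi^2$. Hence $\cL$ has exactly one negative eigenvalue.

The rest is a Fourier rearrangement argument, as in \cite{LS}. Replacing the Fourier coefficients $\psi_n$ by $a_n:=|\psi_n|$ preserves the quadratic form and does not decrease the cubic integral. The new function $\psi^\sharp$ is thus also a ground state, with the same cubic integral. By the equation, $\{n:a_n>0\}$ is closed under addition, so it equals $p\Z$ for some $p\ge0$. If $p=0$, then $\cL=D^\alpha-c$ has at least three negative eigenvalues. If $p\ge2$, then $\psi^\sharp(x/p)$ has a smaller quadratic form. Hence $p=1$. Equality of the cubic integrals now forces $\psi_i\psi_j\overline{\psi_{i+j}}>0$ for all $i,j$, so $\psi$ is a translate of $\psi^\sharp$.
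\end{proof}

Fix such a wave, and define the Galilean invariants
\[
c_0:=c-2a_0,\qquad P:=\sum_{n\ge1}a_n^2,\qquad E:=\sum_{n\ge1}m_na_n^2 .
\]
Equation \eqref{stat} gives $(m_n+c_0)a_n=\sum_{j\ne0,n}a_ja_{n-j}$ for $n\neq0$, and therefore
\begin{equation}\label{cubic}
E+c_0P=3\sum_{i,j\ge1}a_ia_ja_{i+j}.
\end{equation}
As in \cite{NLP}, we use the Galilean shift to treat the mean as a free parameter. For any $a_0>0$, put
\[
c:=c_0+2a_0,\qquad R_n:=m_n+c,\qquad \beta:=c_0+a_0-\frac{2P}{a_0}.
\]
Then
\begin{equation}\label{conv}
(a*a)_n=R_na_n-\beta a_0\delta_{n0},\qquad n\in\Z.
\end{equation}
The number $\beta$ increases continuously with $a_0$ and takes all real values. The original normalization corresponds to $\beta=0$.

Define
\[
Q(n,j):=\frac{a_na_j}{a_0},\qquad K(n,j):=a_{n-j}-Q(n,j),\qquad T:=M+c-2K .
\]
The row and the column of $K$ with index $0$ vanish, and we regard $K$ and $T$ as operators on $\ell^2(\Z\setminus\{0\})$. Thus $T=\cL^0+2Q$, where $\cL^0$ is the compression of $\cL$ to functions with zero mean. With $w_n:=na_n$, equation \eqref{conv} yields
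\begin{equation}\label{Ka}
Ka=(M+\beta)a,\qquad 2Kw=(M+c)w .
\end{equation}
By \eqref{conv}, the square of the matrix $(a_{n-j})$ is $R_{n-j}a_{n-j}-\beta a_0\delta_{nj}$. Also $Q^2=(c-\beta)Q$ on $\ell^2(\Z)$. Expanding $K^2$, we obtain the Riccati identity
\begin{equation}\label{ric}
K^2(n,j)=R_{n-j}K(n,j)+(m_{n-j}-m_n-m_j-\beta)Q(n,j)-\beta a_0\delta_{nj}
\end{equation}
for $n,j\ne0$. With $A:=M+\frac12(c+\beta)$, it is equivalent to
\begin{equation}\label{square}
(A-K)^2=A^2-F,\qquad F(n,j):=(m_n+m_j-m_{n-j}+\beta)a_{n-j}+\beta a_0\delta_{nj}.
\end{equation}

We use the Beurling--Deny criterion \cite[Section XIII.12]{RS} in the following form. Let $H\ge0$ be self-adjoint on $\ell^2$. Suppose that its form domain is a weighted $\ell^2$ space, on which the form is an absolutely convergent matrix sum with nonpositive off-diagonal entries. Then $(H+\tau)^{-1}$ has nonnegative entries for $\tau>0$, and so does $H^{-1}$ if $H$ is positive definite. The formula
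\[
H^{1/2}=\frac1\pi\int_0^\infty\big[1-\tau(H+\tau)^{-1}\big]\tau^{-1/2}d\tau
\]
shows that $H^{1/2}$ has nonpositive off-diagonal entries as well.

Even sequences are identified with $\ell^2(\mathbb N)$, with the inner product $(u,v):=\sum_{n\ge1}u_nv_n$. For $n,j\ge1$, set
\[
X(n,j):=-K(n,-j)=Q(n,j)-a_{n+j},\qquad K_e(n,j):=K(n,j)-X(n,j).
\]
Then $T$ acts on even sequences as $T_e=M+c-2K_e$.

\begin{lemma}\label{lem-sign}
Let $0\le\beta\le\beta_*$. Then $X(n,j)\ge0$ and $K_e(n,j)\ge0$ for $n,j\ge1$. Moreover, $T\ge0$ and ${\rm Ker}(T)={\rm span}(w)$. Consequently, $T_e$ is positive definite and $T_e^{-1}$ has nonnegative entries.
\end{lemma}

\begin{proof}
Suppose first that $A-K\ge0$, and let $S:={\rm diag}({\rm sgn}\,n)$. The function $\Delta$ is strictly increasing in each positive argument, so $\Delta(n,j)\ge\beta$ for $n,j\ge1$. Hence $SFS$ has nonnegative entries, which are positive except possibly at $(n,j)=\pm(1,-1)$. By \eqref{square}, $A-SKS$ is the nonnegative square root of $A^2-SFS$. Therefore the off-diagonal entries of $SKS$ are nonnegative. The relation
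\begin{equation}\label{entry}
(m_n+m_j+c+\beta)K(n,j)=K^2(n,j)+F(n,j)
\end{equation}
shows that the diagonal entries are nonnegative too, and then that $SKS$ is positive wherever $SFS$ is.

In particular, $a_{n-j}\ge Q(n,j)\ge a_{n+j}$ for $n,j\ge1$. By Lemma \ref{lem-app}(a),
\[
F(n,j)+F(n,-j)\ge(2m_n+2m_j-m_{n-j}-m_{n+j})a_{n+j}\ge0 .
\]
Repeating the square root argument on even sequences gives $K_e(n,j)\ge0$.

Since $Tw=0$ by \eqref{Ka}, we have
\[
\langle Tv,v\rangle=\sum_{n,j\ne0}K(n,j)w_nw_j\Big|\frac{v_n}{w_n}-\frac{v_j}{w_j}\Big|^2 .
\]
All coefficients are nonnegative, and the positive ones connect all indices. Thus $T\ge0$ and its kernel is spanned by the odd sequence $w$. The claims on $T_e$ follow because its resolvent is compact. It also follows that $A-K=\frac12(T+M+\beta)\ge\frac12$.

We have shown that the bottom of the spectrum of $A-K$ avoids $[0,\frac12)$ for $\beta\in[0,\beta_*]$. It depends continuously on $\beta$, so it remains to prove $A-K\ge0$ for $\beta=0$. In this case $\frac12(\cL+M)$ has at most one negative eigenvalue on $\ell^2(\Z)$, and $a$ is its eigenvector with the eigenvalue $-c/2$. Adding $Q$ moves this eigenvalue to $c/2$ and does not affect $\{a\}^\perp$. The compression of the resulting nonnegative operator to $n\ne0$ is $A-K$.
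\end{proof}

\section{Estimates of Fourier coefficients}

From now on, $a_0$ is chosen so that $\beta=\beta_*$. Then $m_2=2+\beta$ and $d_1=1+\beta$. We set
\[
r:=c-2\beta-1,\qquad r_0:=\frac{2\beta}{\eps}-1,\qquad B:=\frac{\alpha(3\alpha-1)}2,\qquad \gamma:=\frac{\eps}{2(\alpha+1)}\le\frac16 .
\]
The parameter $r$ serves as a measure of the amplitude. By \eqref{Ka},
\begin{equation}\label{Ta}
T_ea=(r+1-M)a .
\end{equation}
The goal of this section is to find $s\in(0,c]$ at which
\begin{equation}\label{Lstar}
\Lambda_*(s):=\tfrac12\alpha\eps E+sP-(T_e^{-1}f,f),\qquad f:=(\alpha M-s)a,
\end{equation}
is positive. Section 4 shows that such an $s$ separates two characteristic speeds of \eqref{whitham}.

\subsection{Ratios of consecutive coefficients}

For $n\ge1$, let
\[
q:=\frac{a_1}{a_0},\quad p_n:=\frac{a_n^2}{P},\quad g_n:=\frac{X(n,1)}{qa_n},\quad h_n:=\frac{K_e(n,1)}{qa_n},\quad \bar g:=\sum_{n\ge1}p_ng_n .
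\]
Thus $0\le g_n<1$ and
\begin{equation}\label{ratios}
a_{n+1}=qa_n(1-g_n),\qquad a_{n-1}=qa_n(1+g_n+h_n).
\end{equation}
Equation \eqref{conv} at $n=1$ reads $1+c_0=(2P/a_0)(1-\bar g)$. Together with $2P/a_0=c_0+a_0-\beta$, it gives
\begin{equation}\label{rel}
a_0=d_1+\frac{2P}{a_0}\,\bar g,\qquad r=\frac{2P}{a_0}(1+\bar g)>0,\qquad q^2\le\frac P{a_0^2}\le\frac r{2d_1}.
\end{equation}

\begin{lemma}\label{lem-ratio}
For all $n,j\ge1$,
\[
X(n,j)\le\gamma\,nj\,Q(n,j),\qquad g_n\le\gamma n,\qquad R_{n+1}g_n\ge d_n-d_1 .
\]
If $r\ge1$, then also $h_n\ge m_2/r$.
\end{lemma}

\begin{proof}
Identity \eqref{ric} at $(n,-j)$ is
\begin{equation}\label{Xeq}
R_{n+j}X(n,j)=(\Delta(n,j)-\beta)Q(n,j)+\sum_{i\ge1}\big[K(n,i)X(i,j)+X(n,i)K(i,j)\big].
\end{equation}
The sum is nonnegative. Dropping it for $j=1$ gives the third inequality.

The ratio $X(n,j)/(njQ(n,j))$ is at most $1/(nj)$, so it attains its maximum $\Gamma$ at some $(n,j)$. By \eqref{Ka} and $X\ge0$, we have $\sum_{i\ge1}K(n,i)w_i\le\frac12R_nw_n$. Hence \eqref{Xeq} at the maximum point implies
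\[
\Gamma\,nj\big[\Delta(n,j)+\tfrac12(m_n+m_j)\big]\le\Delta(n,j)-\beta .
\]
Put $N=nj$. Then $\frac12(m_n+m_j)\ge N^{\alpha/2}$, and Lemma \ref{lem-app}(a,b) gives
\[
\Gamma\le\frac\beta{1+\beta}\,\frac{1-N^{-\alpha/2}}N\le\gamma .
\]
This proves the first two inequalities.

For the last one, let $\kappa:=K_e(\cdot,1)$ and $H:={\rm diag}(R_{n-1})-K_e$. Adding \eqref{ric} for $j=1$ and $j=-1$, we get
\[
(H\kappa)_n=(m_{n+1}-m_{n-1})X(n,1)+(2+2\beta-d_n+d_{n-1})qa_n+\beta a_0\delta_{n1}.
\]
The second difference $d_n-d_{n-1}$ decreases from the value $\beta$ at $n=1$. Hence $(H\kappa)_n\ge m_2qa_n+\beta a_0\delta_{n1}$. By \eqref{Ka},
\[
(Ha)_n=(r+d_1-d_{n-1})a_n\le ra_n+\beta a_1\delta_{n1}.
\]
Since $m_2q^2\le r$ by \eqref{rel}, the sequence $H(\kappa-m_2qa/r)$ is nonnegative. Finally,
\[
2H=T_e+{\rm diag}(2m_{n-1}-m_n+c)\ge T_e,
\]
because $c\ge2$ and $m_n\le2m_{n-1}+2$. Thus $H^{-1}$ has nonnegative entries, and $\kappa_n\ge m_2qa_n/r$.
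\end{proof}

\subsection{A discrete dilation}

Dilations do not act on $\mathbb T$. As a substitute for the generator of dilations, we use the sequence
\[
\zeta_n:=a_n+\frac{(n-1)a_{n-1}-(n+1)a_{n+1}}{2q},\qquad n\ge1 .
\]
For $v_n=(n-1)a_{n-1}$, equation \eqref{conv} gives $2(a*v)_n=(n-1)R_{n-1}a_{n-1}$. Therefore $(Tv)_n=(m_n-m_{n-1})v_n-qR_1a_n$ for $n\ne0$. Taking the even part and using \eqref{Ta}, we find
\begin{equation}\label{Tzeta}
(T_e\zeta)_n=\frac{(n-1)d_{n-1}a_{n-1}+(n+1)d_na_{n+1}}{2q}-(m_n+1+2\beta)a_n .
\end{equation}
For any polynomially bounded sequence $\phi$, summation by parts gives
\begin{equation}\label{parts}
\frac{(\zeta,\phi a)}P=\sum_{n\ge1}\phi_np_n+\frac12\sum_{n\ge1}\big[n\phi_{n+1}-(n+1)\phi_n\big](1-g_n)p_n .
\end{equation}

\begin{lemma}\label{lem-super}
Let $r>r_0$ and $\theta:=r_0/r$. There is an affine function $\ell$ such that $(T_e\zeta)_n\ge\ell(m_n)a_n$ for all $n\ge1$. Its slope $\ell'$ and its value $V:=\ell(r+1)$ satisfy
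\[
\ell'\le\frac12+\frac{14}{15}\theta,\qquad V\ge\frac{\eps^2(r-r_0)(5+2\theta)}{2B}.
\]
\end{lemma}

\begin{proof}
Let $\Omega(t):=t^{\alpha+1}$. By \eqref{ratios} and \eqref{Tzeta},
\begin{align*}
\frac{(T_e\zeta)_n}{a_n}={}&\frac{(n-1)d_{n-1}}2h_n-\frac{\Omega(n+1)-2\Omega(n)+\Omega(n-1)}2g_n\\
&+\frac{\Omega(n+1)-\Omega(n-1)}2-2m_n-1-2\beta .
\end{align*}
Since $\Omega''$ is concave, the second difference is at most $\Omega''(n)$. Since $\Omega'''$ is convex, the central difference is at least $\Omega'(n)+\frac16\Omega'''(n)$. Lemma \ref{lem-ratio} applies because $r_0\ge d_1>1$ by Lemma \ref{lem-app}(d). It yields
\[
\frac{(T_e\zeta)_n}{a_n}\ge\frac{m_2}{2r}(n-1)d_{n-1}+\eps\Big(1-\frac\alpha4\Big)m_n+\frac{\alpha\eps(\alpha+1)}6n^{\alpha-2}-1-2\beta .
\]
Convexity of $m\mapsto m^{-\eta/\alpha}$ gives $4\alpha n^{\alpha-2}\ge\alpha m_2-\eta(m_n-m_2)$. In view of Lemma \ref{lem-app}(c), we may take
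\begin{align*}
\ell(m):={}&\frac{m_2}{2r}\Big[m-1+\frac{2\eps}5(m-m_2)\Big]+\eps\Big(1-\frac\alpha4\Big)m\\
&+\frac{\eps(\alpha+1)}{24}\big[\alpha m_2-\eta(m-m_2)\big]-1-2\beta .
\end{align*}
Its slope is $\ell'=\eps_1+\frac{m_2}{2r}(1+\frac25\eps)$, where $\eps_1:=\eps(\frac12+\frac\eta8+\frac{\eta^2}{24})\le\frac12$. The bound on $\ell'$ follows from Lemma \ref{lem-app}(d).

Now regard $V$ as a function of $r$. Let $\nu:=(1+\eta)2^{-\eta}-1$. Then $0\le\nu\le\eta/2$ and $r_0-d_1=4\nu/\eps$ by Lemma \ref{lem-app}(d). Using $\eps(r_0+1)=2\beta$ and $12-\alpha(\alpha+1)=(1+\eta)(6-\eta)$, we compute
\[
\frac{V(r_0)}\eps=1-(1+\nu)\Big(1-\frac\eta6\Big)+\frac{4\nu}\eps\Big[\frac{m_2}{5r_0}-\frac{(\alpha+1)\eta}{24}\Big].
\]
The bracket is at least $\frac15-\frac\eta8\ge\frac\eps5$. Hence $V(r_0)/\eps\ge\eta/6-\nu/5>0$. Furthermore, by Lemma \ref{lem-app}(d),
\[
\frac{V(r)-V(r_0)}{r-r_0}=\eps_1+\frac{\eps\theta m_2d_1}{5r_0^2}\ge\eps\Big[\frac12+\frac\eta8+\frac{11}{50}\theta\Big(1-\frac\eta2\Big)\Big].
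\]
Lemma \ref{lem-app}(f) completes the proof.
\end{proof}

We also need lower bounds on the part of $E$ carried by the higher harmonics.

\begin{lemma}\label{lem-energy}
Let $y:=E/P-1$, $Y:=y/d_1$, and $\theta:=r_0/r$. For every $r>0$,
\[
Y\ge\frac1{6\theta}\qquad\text{and}\qquad Y\ge\min\Big\{\frac13,\frac2{3(1+2\theta)}\Big\}.
\]
\end{lemma}

\begin{proof}
By \eqref{Ta}, \eqref{Tzeta} and \eqref{parts}, the equality $(T_e\zeta,a)=(\zeta,T_ea)$ becomes
\[
\sum_{n\ge1}\pi_n(1-g_n)p_n=2r+4d_1,\qquad \pi_n:=(3n+1)d_n-m_n+1+r .
\]
Since $d_n$ increases, $nd_n\ge m_n+\beta$. Hence $\pi_n-R_{n+1}=3nd_n-2m_n-2\beta\ge0$, and Lemma \ref{lem-ratio} gives $\pi_ng_n\ge d_n-d_1$. Together with Lemma \ref{lem-app}(c), this yields
\[
r\le\sum_{n\ge1}\big[3(nd_n-d_1)-(m_n-1)\big]p_n\le6y .
\]
The first bound follows because $d_1\le r_0$.

For the second bound, suppose that $Y\le\frac13$ and put $\bar n:=\sum np_n$. Since $m_n-1\ge d_1(n-1)$, we have $\bar n\le1+Y$ and $p_1\ge\frac23$. Let $\hat X(i,j):=X(i,j)/Q(i,j)$ and $\bar X:=\sum_{i,j\ge1}p_ip_j\hat X(i,j)$. Identity \eqref{cubic} states that $1+y+c_0=(3P/a_0)(1-\bar X)$. Since $r+1+c_0=4P/a_0$, we obtain from \eqref{rel} that
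\[
r-y=\frac r2\cdot\frac{1+3\bar X}{1+\bar g}.
\]
All terms in
\[
3\bar X-\bar g=\sum_{i\ge1}p_i\Big[(3p_1-1)\hat X(i,1)+3\sum_{j\ge2}p_j\hat X(i,j)\Big]
\]
are nonnegative. By Lemma \ref{lem-ratio}, the sum is at most $\gamma\bar n(3\bar n-1)\le\frac13+Y$. Thus $y\ge r(\frac13-\frac12Y)$. Using $d_1\le r_0$ again, we get $\theta Y\ge\frac13-\frac12Y$, as required.
\end{proof}

\subsection{The main inequality}

\begin{proposition}\label{prop-pos}
Let $s_+:=\min\{\alpha(r+1),c\}$. Then $s_+>0$ and $\Lambda_*(s_+)>0$.
\end{proposition}

\begin{proof}
Put $Z:=(T_e^{-1}a,a)$ and $\sigma:=\alpha(r+1)-s_+$. Note that $\sigma=\eps\max\{r-r_0,0\}$. By \eqref{Ta}, $f=-\alpha T_ea+\sigma a$, so that
\begin{equation}\label{Lform}
\Lambda_*(s_+)=BE-\alpha\eps(r+1)P+(2\alpha-1)\sigma P-\sigma^2Z .
\end{equation}

If $r\le r_0$, then $\sigma=0$ and $\theta\ge1$. Since $B>\alpha\eps$, we have $\alpha\eps(r+1)-B\le(2\alpha\beta-B)/\theta$. Lemmas \ref{lem-app}(e) and \ref{lem-energy} give
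\[
\frac{\Lambda_*(s_+)}{PBd_1}\ge Y-\frac1{5\theta}\ge\frac2{9\theta}-\frac1{5\theta}>0 .
\]

Now let $r>r_0$. The sequence $v:=T_e^{-1}(M-1)a$ is nonnegative by Lemma \ref{lem-sign}. With $\Psi:=(a,v)$, equation \eqref{Ta} gives
\[
rZ=P+\Psi,\qquad ((M-1)a,v)=r\Psi-yP .
\]
Pairing the inequality of Lemma \ref{lem-super} with $v$, we obtain
\[
(\zeta,(M-1)a)=(T_e\zeta,v)\ge V\Psi-\ell'yP .
\]
On the other hand, $0\le nd_n-m_n+1\le d_1+\frac43(m_n-1)$ by Lemma \ref{lem-app}(c). Thus \eqref{parts} implies $(\zeta,(M-1)a)\le(\frac12d_1+\frac53y)P$. Consequently,
\begin{equation}\label{Psi}
\frac{\sigma^2\Psi}{r}\le PBd_1\,\frac{2(1-\theta)}{5+2\theta}\Big[\frac12+\Big(\frac{13}6+\frac{14}{15}\theta\Big)Y\Big].
\end{equation}

Substituting $rZ=P+\Psi$ and $\sigma=\eps(r-r_0)$ in \eqref{Lform} gives
\[
\frac{\Lambda_*(s_+)}P=By-\big[(\eps^2+2\beta-B)+\eps^2r_0\theta\big]-\frac{\sigma^2\Psi}{rP}.
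\]
By Lemma \ref{lem-app}(e), $\eps^2+2\beta-B\le0$. The bracket is therefore at most
\[
\theta(\eps^2+2\beta-B+\eps^2r_0)=\theta(2\alpha\beta-B)\le\tfrac15\theta Bd_1 .
\]
Combining this with \eqref{Psi}, we arrive at
\[
\frac{\Lambda_*(s_+)}{PBd_1}\ge\frac{(10+67\theta+28\theta^2)Y-15-6\theta^2}{15(5+2\theta)} .
\]
It remains to apply Lemma \ref{lem-energy}. For $0<\theta\le\frac12$, the numerator is at least
\[
\frac{10-23\theta+28\theta^2-36\theta^3}{6\theta}.
\]
This cubic is decreasing and equals $1$ at $\theta=\frac12$. For $\frac12\le\theta\le1$, the numerator is at least
\[
\frac{-25+44\theta+38\theta^2-36\theta^3}{3(1+2\theta)}.
\]
This cubic is concave on $[\frac12,1]$ and equals $2$ and $21$ at the endpoints.
\end{proof}

\section{Modulational stability}

We now relate $\Lambda_*$ to the modulation equations and to the Bloch spectrum, and complete the proof of Theorem \ref{main}.

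\subsection{The characteristic polynomial}

On even sequences, $\cL^0=T_e-(4/a_0)(\cdot,a)a$. Moreover, $\cL^0a=-(M+c_0)a$, so that $(\cL^0a,a)<0$ by \eqref{cubic}. Since $T_e$ is positive definite, it follows that $Z>a_0/4$. Hence $\cL^0$ is invertible on even sequences and has one negative eigenvalue there.

By the implicit function theorem, the zero-mean part of the wave continues smoothly in $c_0$, with derivative $z:=-(\cL^0)^{-1}a$. We have $dP/dc_0=2(a,z)=2Z/(4Z/a_0-1)>0$. Thus $P$ can be used as a parameter, and
\begin{equation}\label{chi}
\chi:=\frac{dc_0}{dP}=\frac2{a_0}-\frac1{2Z}\in\Big(0,\frac2{a_0}\Big),\qquad (a,z)=\frac1{2\chi},\qquad (Ma,z)=P-\frac{c_0}{2\chi}.
\end{equation}
Scaling and Galilean shifts produce a family with the three parameters $(k,\overline u,P)$.

Let $\Pi$ be the projection onto constants. We extend $f=(\alpha M-s)a$ to an even sequence with $f_0=0$, and define
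\[
\Lambda(s):=\tfrac12\alpha\eps E+sP-\big((\cL-s\Pi)^{-1}f,f\big),
\]
where the inverse is taken on even sequences.

\begin{lemma}\label{lem-poly}
For $s\le c$, the operator $\cL-s\Pi$ has exactly one negative eigenvalue, its kernel is ${\rm span}(w)$, and $\Lambda(s)\ge\Lambda_*(s)$. The function
\[
p(s):=2\big[\chi(s-c_0)-4\big]\Lambda(s)
\]
is a monic cubic polynomial, and the factor in brackets is negative for $s\le c$. The characteristic speeds of \eqref{whitham}, measured relative to the wave speed, are the numbers $-s$ with $p(s)=0$.
\end{lemma}

\begin{proof}
On odd sequences, $\cL-s\Pi$ coincides with $T$. On even sequences it maps $(v_0,v)$, with $v=(v_n)_{n\ge1}$, to
\[
\big((c_0-s)v_0-4(a,v),\ \cL^0v-2v_0a\big).
\]
The Schur complement of $\cL^0$ is $c_0-s+4/\chi$. By \eqref{chi}, it is positive for $s\le c=c_0+2a_0$. This gives the eigenvalue count and the sign of the bracket.

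Eliminating $v_0$ instead leads to $\cL^0+8(s-c_0)^{-1}(\cdot,a)a$, which is a rank-one perturbation of $T_e$. Hence $\Lambda(c)=\Lambda_*(c)$, and for $s<c$,
\[
\Lambda(s)=\Lambda_*(s)+\frac{(T_e^{-1}f,a)^2}{Z-\frac14a_0+\frac12a_0^2/(c-s)}\ge\Lambda_*(s).
\]
The value $s=c_0$ is included by continuity.

Put $\rho:=s+\alpha c_0$ and $J:=\alpha P-\rho/(2\chi)$. The solution of $(\cL-s\Pi)(v_0,v)=-f$ is
\[
v_0=\frac{4J}{c_0-s+4/\chi},\qquad v=\alpha a-(\rho+2v_0)z .
\]
By \eqref{chi}, $\Lambda(s)=BE-\eps sP-(\rho+2v_0)J$. With $G:=2BE+2\alpha\eps c_0P$, expansion gives
\begin{equation}\label{p}
p(s)=(s-c_0)\big[\rho^2+\chi G-2(2\alpha-1)\chi P\rho\big]-4G-8P\rho+16\alpha^2\chi P^2 .
\end{equation}

It remains to compute the characteristic polynomial of \eqref{whitham}. By Galilean invariance, we may do so at $\overline u=0$, $k=1$. In the three-parameter family, $\overline{u^2}=\overline u^2+2P$ and the speed is $2\overline u+\mathcal C$, where
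\[
\mathcal C:=k^\alpha c_0(k^{-2\alpha}P),\qquad \mathcal E:=\tfrac12\overline{uD^\alpha u}=k^{3\alpha}E(k^{-2\alpha}P).
\]
By \eqref{cubic}, $\overline{u^3}=\overline u^3+6\overline uP+2(\mathcal E+\mathcal CP)$. By \eqref{chi}, $dE/dP=2\chi P-c_0$. Therefore \eqref{whitham} takes the form $U_t+WU_x=0$ for $U=(k,\overline u,P)$, with
\[
W=\begin{pmatrix}(\alpha+1)c_0-2\alpha\chi P&2&\chi\\0&0&2\\4\alpha\eps\chi P^2-G&4P&(\alpha+1)c_0-2\eps\chi P\end{pmatrix}.
\]
The determinant of $W+(s-c_0)I$ equals \eqref{p}.
\end{proof}

\subsection{Bloch operators}

Let $N_\xi:={\rm diag}(n+\xi)$. For $0<\xi<1$ and $s\in\mathbb R$, consider the self-adjoint operators
\[
\mathcal M_\xi(s):=\cL_\xi-s\xi N_\xi^{-1}
\]
on $\ell^2(\Z)$. Denote the second eigenvalue of $\mathcal M_\xi(s)$, counted with multiplicity, by $\lambda_2(\xi,s)$.

\begin{lemma}\label{lem-pert}
For each fixed $s\le c$,
\[
\lambda_2(\xi,s)=\xi^2\,\frac{\Lambda(s)+o(1)}{(w,w)}\qquad\text{as }\ \xi\to0^+ .
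\]
\end{lemma}

\begin{proof}
Write $\mathcal M_\xi(s)=\cL-\tilde s\Pi+\mathcal V_\xi$ with $\tilde s=s-\xi^\alpha$. The operator $\mathcal V_\xi$ is diagonal and vanishes at $n=0$. For $n\ne0$, its entries are
\[
|n+\xi|^\alpha-m_n-\frac{s\xi}{n+\xi}=\xi\,\frac{\alpha m_n-s}{n}+\xi^2\,\frac{\frac12\alpha\eps m_n+s}{n^2}+\dots
\]
This is an analytic, relatively bounded perturbation. By Lemma \ref{lem-poly}, zero is the second eigenvalue of $\cL-\tilde s\Pi$, and it is simple. We apply second-order perturbation theory \cite{Kato}, uniformly for $\tilde s$ near $s$. The term of order $\xi$ maps the odd eigenvector $w$ to the even sequence $f$. Hence the first-order correction vanishes, and the second-order coefficient tends to $\Lambda(s)/(w,w)$ as $\tilde s\to s$.
\end{proof}

The next proof is a periodic version of the comparison between the restricted and the spectral fractional Laplacians; see \cite{MN}.

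\begin{lemma}\label{lem-neg}
There is $C>0$ such that $\lambda_2(\xi,0)\le-C\sin^2(\pi\xi)$ for $0<\xi<1$. In particular, $\Lambda(0)<0$.
\end{lemma}

\begin{proof}
Let $e(x)=e_j$ on $(j\pi,(j+1)\pi)$, where $e_{j+2}=e^{2\pi i\xi}e_j$. Since $\psi'$ vanishes on $\pi\Z$, the functions $v=e\psi'$ form a two-dimensional space of Bloch functions in $H^1_{\rm loc}$. Inner products below are taken over one period. We use the representation
\[
D^\alpha=C_\alpha\int_0^\infty(1-\tau^2\mathcal G_\tau)\tau^{\alpha-1}d\tau,\qquad \mathcal G_\tau:=(\tau^2-\partial_x^2)^{-1},\qquad C_\alpha>0 .
\]
The function $\varphi_\tau:=\mathcal G_\tau\psi'$ is odd and periodic, so it also vanishes on $\pi\Z$. Therefore
\[
\mathcal G_\tau v=e\varphi_\tau+\mathcal G_\tau\mu_\tau,\qquad \mu_\tau:=\sum_j\mu_{\tau,j}\delta_{j\pi},\qquad \mu_{\tau,j}:=(e_j-e_{j-1})\varphi_\tau'(j\pi),
\]
and $\langle\mathcal G_\tau v,v\rangle=\langle e\varphi_\tau,v\rangle+\langle\mathcal G_\tau\mu_\tau,\mu_\tau\rangle$. The functions $\varphi_\tau\psi'$, $(\psi')^2$ and $\psi(\psi')^2$ are even. In their integrals against $|e|^2$, we may thus replace $|e|^2$ by its mean. Since $\cL\psi'=0$, we conclude that
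\[
\langle\cL v,v\rangle=-C_\alpha\int_0^\infty\tau^{\alpha+1}\langle\mathcal G_\tau\mu_\tau,\mu_\tau\rangle\,d\tau .
\]
The frequencies $\xi$ and $\xi-1$ alone contribute at least a constant times $(|\mu_{\tau,0}|^2+|\mu_{\tau,1}|^2)/(1+\tau^2)$ to the inner product. The functions
\[
\varphi'_\tau(j\pi)=-\sum_{n\in\Z}\frac{(-1)^{nj}n^2a_n}{\tau^2+n^2},\qquad j=0,1,
\]
are meromorphic in $\tau$ and have poles at $\pm i$, so they do not vanish identically. Hence, for some $C',C>0$ independent of $\xi$,
\[
\langle\cL v,v\rangle\le-C'\big(|e_0-e^{-2\pi i\xi}e_1|^2+|e_1-e_0|^2\big)\le-C\sin^2(\pi\xi)\|v\|^2 .
\]
The min-max principle and Lemma \ref{lem-pert} finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Existence is given by Proposition \ref{prop-gs}. Proposition \ref{prop-pos} and Lemmas \ref{lem-poly} and \ref{lem-neg} show that
\[
\Lambda(0)<0<\Lambda(s_+),\qquad\text{that is,}\qquad p(0)>0>p(s_+).
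\]
The monic cubic $p$ therefore has one root in each of the intervals $(-\infty,0)$, $(0,s_+)$ and $(s_+,\infty)$. This proves (i).

The proof of (ii) is a Krein signature argument in the spirit of \cite{HK}. Choose $s_-<0$ with $p(s_-)<0$, so that $\Lambda(s_-)>0$. By Lemmas \ref{lem-pert} and \ref{lem-neg}, there is $\xi_0>0$ such that
\[
\lambda_2(\xi,s_\pm)>0>\lambda_2(\xi,0),\qquad 0<\xi<\xi_0 .
\]
Fix such a $\xi$. By continuity, there are $s_0\in(s_-,s_+)$ and $v^0\ne0$ with $\mathcal M_\xi(s_0)v^0=0$. Then
\[
\langle\mathcal M_\xi(s_\pm)v^0,v^0\rangle=\xi(s_0-s_\pm)\langle N_\xi^{-1}v^0,v^0\rangle,
\]
and this is nonpositive for at least one choice of the sign.

The operator $(\partial_x+i\xi)\cL_\xi=iN_\xi\cL_\xi$ has compact resolvent. Suppose that it has an eigenvalue $i\mu$ with $\mu\notin\mathbb R$ and eigenvector $v$. Then $\cL_\xi v=\mu N_\xi^{-1}v$. Taking inner products with $v$ and $v^0$ shows that $v$ is orthogonal to both of them with respect to the forms of $N_\xi^{-1}$ and $\cL_\xi$. Hence one of the operators $\mathcal M_\xi(s_\pm)$ is nonpositive on the two-dimensional space ${\rm span}(v,v^0)$. This contradicts $\lambda_2(\xi,s_\pm)>0$. Negative $\xi$ are covered by complex conjugation.

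Finally, let $\xi=0$ and $\partial_x\cL v=\lambda v$ with ${\rm Re}\,\lambda\ne0$. Taking inner products with $1$, $\psi$ and $\cL v$ gives $\langle v,1\rangle=\langle v,\psi\rangle=\langle\cL v,v\rangle=0$. Thus $\langle Tv,v\rangle=0$. By Lemma \ref{lem-sign}, $v$ is a multiple of $\psi'$, and so $v=0$. \qed

\section{Examples}

Two explicit limits illustrate the polynomial \eqref{p}. They are not used in the proof.

\subsection{Small-amplitude waves}

The Stokes expansion gives $c_0\to-1$, $E/P\to1$ and $\chi\to2/(2^\alpha-1)$ as $P\to0$. Hence the bound $\chi<2/a_0\le2/(2^\alpha-1)$, which follows from \eqref{rel} and \eqref{chi}, is sharp in this limit. One root of $p$ tends to $-1$. The other two are
\[
s=\alpha\pm\Big[2\alpha P\,\frac{2^{\alpha+1}-3-\alpha}{2^\alpha-1}\Big]^{1/2}+\mathcal O(P).
\]
The expression under the square root changes sign at $\alpha=1$, in agreement with \cite{J,HJ1}.

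\subsection{The Benjamin--Ono case}

For $\alpha=1$, the waves have $a_n=q^{|n|}$, so that $X$ vanishes identically. Here $c_0=2P-1$, $\chi=2$ and $E=P(P+1)$. Formula \eqref{p} becomes
\[
p(s)=(s^2-1)(s-2P-1).
\]
For $\alpha>1$, the matrix $X$ measures the deviation of the Fourier coefficients from a geometric sequence.

\section{Discussion}

Theorem \ref{main} excludes the Benjamin--Feir instability of ground states for all $\alpha\in(1,2)$ and all amplitudes. It remains open whether large waves can be unstable at Floquet exponents which are not small. Lemma \ref{lem-neg} holds for all $\xi\in(0,1)$, and $\mathcal M_\xi(s)$ with $s<0$ is unitarily equivalent to $\mathcal M_{1-\xi}(s')$ with $s'=-s\xi/(1-\xi)>0$. Full spectral stability in $L^2(\mathbb R)$ would therefore follow from the argument of Section 4.3 if, for each $\xi\in(0,1)$, one could find $s>0$ with $\lambda_2(\xi,s)>0$. Our estimates control this eigenvalue only as $\xi\to0$.

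\appendix
\section{Elementary inequalities}

Here $\beta=\beta_*$, and $r_0$, $B$, $\gamma$ are as in Section 3.

\begin{lemma}\label{lem-app}
Let $\alpha\in(1,2)$, and let $n,j,N\ge1$ be integers.
\begin{itemize}
\item[(a)] $m_{n+j}+m_{n-j}\le2m_n+2m_j$ and $\Delta(n,j)\le\beta(nj)^{\alpha/2}$.
\item[(b)] $\dfrac{\beta}{1+\beta}\,\dfrac{1-N^{-\alpha/2}}N\le\gamma$.
\item[(c)] $(n-1)d_{n-1}\ge m_n-1+\frac25\eps(m_n-m_2)$ and $nd_n-d_1\le\frac73(m_n-1)$.
\item[(d)] The number $\nu=(1+\eta)2^{-\eta}-1$ satisfies $0\le\nu\le\eta/2$ and $r_0-d_1=4\nu/\eps$. Moreover,
\[
m_2\ge\tfrac{11}{10}r_0,\qquad d_1\ge\big(1-\tfrac\eta2\big)r_0,\qquad m_2\big(1+\tfrac25\eps\big)\le\tfrac{28}{15}r_0 .
\]
\item[(e)] $\eps^2+2\beta\le B$ and $2\alpha\beta-B\le\frac15Bd_1$.
\item[(f)] $B\big[\frac12+\frac\eta8+\frac{11}{50}\theta(1-\frac\eta2)\big]\ge\frac12\eps(5+2\theta)$ for $0\le\theta\le1$.
\end{itemize}
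\end{lemma}

\begin{proof}
The function $\varrho:=\beta/\eps=2\int_0^{\log2}e^{\eps t}dt$ is convex in $\eps$. Its chord and its tangent at $\eps=1$ give
\begin{equation}\label{rho}
2-0.8\,\eta\le\varrho\le1.4+0.6\,\eps\le2 .
\end{equation}

(a) Concavity and subadditivity of $t^{\alpha/2}$ give
\[
m_{n+j}+m_{n-j}\le2(n^2+j^2)^{\alpha/2}\le2m_n+2m_j .
\]
For $t\in(\frac12,1)$, the function $\alpha\mapsto t^\alpha-(1-t)^\alpha-(2t-1)$ is a combination of three exponentials. It thus has at most two zeros, counted with multiplicity. These are $\alpha=1$ and $\alpha=2$, and the function is negative at $\alpha=0$, so it is positive on $(1,2)$. Hence $(n+j)^\eps(n-j)\le n^\alpha-j^\alpha$ for real $n\ge j>0$. This says that $\Delta(n,j)$ decreases as $n/j\ge1$ grows with $nj$ fixed. At $n=j$ it equals $\beta(nj)^{\alpha/2}$.

(b) By concavity in $\alpha$,
\[
\frac{1-N^{-\alpha/2}}N\le\frac{N-1}{N^2}-\frac{\eta\log N}{2N^2}\le\frac{3-\eta}{12}=\frac{\alpha+1}{12}.
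\]
The second inequality is linear in $\eta$. It is clear at $\eta=0$. At $\eta=1$ it is checked directly for $N\le4$, and it follows from $(N-1)/N^2<\frac16$ for $N\ge5$. The remaining inequality $(\alpha+1)\beta\le12\gamma(1+\beta)$ is equivalent to $\varrho(4-2\eps+\eps^2)\le6$. By \eqref{rho}, the left side is at most $5.6-0.4\eps+0.2\eps^2+0.6\eps^3$. This is convex on $[0,1]$, with endpoint values $5.6$ and $6$.

(c) We have $d_n=\alpha\int_n^{n+1}t^\eps dt$. Concavity of $t^\eps$ shows that $d_n/(n+\frac12)^\eps$ increases. Thus, for $n\ge2$,
\[
(n-1)\Big(1-\frac{d_{n-1}}{d_n}\Big)\ge(n-1)\frac{2\eps}{2n+1}\ge\frac{2\eps}5 .
\]
The first inequality holds for $n=1,2$, and the display is the induction step. Since $t^{\eps-1}$ decreases, $d_{n+1}/d_n\le(2n+3)/(2n+1)$. Hence $(n+1)d_{n+1}-nd_n\le\frac73d_n$, and summation gives the second inequality.

(d) Convexity gives $2^\eta\le1+\eta$ and $2^{-\eta}\le1-\eta/2$, which yield the bounds on $\nu$. Also $\eps(r_0-d_1)=(1+\eta)m_2-4=4\nu$. Since $r_0=2\varrho-1$ and $\beta=\eps\varrho$, we obtain from \eqref{rho} that
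\begin{gather*}
10m_2-11r_0=31-\varrho(22-10\eps)>0,\qquad 2d_1-(2-\eta)r_0=3+\eps-2\varrho\ge0,\\
m_2\big(1+\tfrac25\eps\big)\le(4-2\eta)(1.4-0.4\eta)\le\tfrac{28}{15}(3-1.6\eta)\le\tfrac{28}{15}r_0 .
\end{gather*}

(e) We have $B=1+2.5\eps+1.5\eps^2$. By \eqref{rho}, $\eps^2+2\beta-B\le-1+0.3\eps+0.7\eps^2\le0$. The second inequality is equivalent to $20\beta\le(2+3\eps)(6+\beta)$. It holds because $\beta\le2\eps\le2$ and
\[
(2+\tfrac32\beta)(6+\beta)-20\beta=\tfrac32(2-\beta)(4-\beta)\ge0 .
\]

(f) Both sides are affine in $\theta$. At $\theta=0$, use $B\ge5\eps(1-\eta/10)$ and $(1-\eta/10)(1+\eta/4)\ge1$. At $\theta=1$, the bracket is at least $0.72$, and $B-4.9\eps=1-2.4\eps+1.5\eps^2>0$. The left side is then at least $3.528\,\eps$.
\end{proof}

\end{document}
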